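\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rand}{\textcircled{r}}
\newcommand{\heading}[1]{\medskip\noindent{\bfseries #1}\par\nopagebreak}

\title{\Large A Simple Cut-Matching Game for Constant-Hop Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short and elementary proof of the theorem of Haeupler \rand\ Huebotter \rand\ Ghaffari that a cut player can force a constant-hop expander using $n^{O(\eps)}$ cuts, presented in $O(1/\eps)$ batches.

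\medskip

Our cut player lists the vertices cluster by cluster, chops the list into blocks, and has every block matched into the first one. The analysis counts one family of walks in two ways. It needs neither entropy nor any separation between blocks.

\medskip

All guarantees of the original theorem are retained, for any given expander decomposition algorithm. A greedy routing can also take the place of the decomposition. This yields a self-contained polynomial-time cut-strategy with hop-length $O(1/\eps^2)$ instead of $O(1/\eps^3)$.
\end{abstract}

{\small\tableofcontents}
\newpage

\section{Introduction}\label{sec:intro}

This paper simplifies the cut-matching game for constant-hop expanders of Haeupler \rand\ Huebotter \rand\ Ghaffari~\cite{HHG}. Their theorem says that a sparse graph with short, low-congestion routes for every unit-demand can be assembled from few matchings, even though an adversary picks each matching.

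We briefly recall the game and the graphs it should produce. Readers who know both can start with Section~\ref{sec:results}.

\subsection{Cut-Matching Games}

Two players build a graph on $n$ initially isolated vertices. The cut player repeatedly names two disjoint vertex sets of equal size, and the matching player adds a perfect matching between them. The cut player wants a well-connected graph after few rounds. In applications the matchings come from flow computations in an input graph, into which the resulting graph is thereby embedded.

\heading{Prior Results on Cut-Matching Games}

Khandekar, Rao and Vazirani~\cite{KRV} introduced the game to approximate sparsest cuts with single-commodity flows. Their randomized cut player obtains an expander in $O(\log^2 n)$ rounds. Khandekar, Khot, Orecchia and Vishnoi~\cite{KKOV} showed that $O(\log n)$ rounds suffice if the cut player can find balanced sparse cuts. They measure progress by the entropy of a random walk on the matchings.

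\subsection{Constant-Hop Expanders}

Ordinary expansion only guarantees routing paths of logarithmic length. The hop-constrained expanders of Haeupler \rand\ R\"acke \rand\ Ghaffari~\cite{HRG} control length and congestion separately. In particular, paths can have constant length if degree and congestion $n^{O(\eps)}$ are allowed.

The game of~\cite{HHG} produces such graphs. It underlies fast algorithms for length-constrained expander decompositions~\cite{HHT} and multi-commodity flows~\cite{HHLRS,HJLSW}. Its cut player covers the graph by many overlapping well-separated clusterings, rounds these into groups of equal blocks, and plays all pairs of blocks in each group. The analysis extends the entropy argument of~\cite{KKOV} through some thirty lemmas on pseudo-distributions, weighted mixing processes, leakage and rounding. We know of no other proof of the theorem.

\subsection{Our Results}\label{sec:results}

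We prove the Main Result of~\cite{HHG}, with all of its bounds and for its whole range of $\eps$, from four short lemmas.

\smallskip

\noindent{\bfseries A Simple Cut-Strategy (informal, see Theorems~\ref{thm:main} and~\ref{thm:existence}):}\\
For every sufficiently small $\eps\ge\frac{\log\log n}{\log n}$, a deterministic cut player presents $n^{O(\eps)}$ cuts in $O(1/\eps)$ iterations and obtains a graph of degree $n^{O(\eps)}$ that routes every unit-demand along $O(1/\eps^2)$-hop paths with congestion $n^{O(\eps)}$.

\smallskip

The simplification rests on two observations. First, blocks need not be far apart. It is enough that a typical small ball meets few of them, and a single partition achieves this. Second, if all blocks are matched into one block, the new edges form disjoint stars, and walks through these stars are easy to count. Going forward, a walk has many choices in each star. Going backward from its end, it has few choices, since it must stay in a small ball around its start. Comparing the two counts bounds the number of iterations.

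The theorem in~\cite{HHG} is phrased for the particular strategy of that paper. We prove its guarantees for our simpler strategy. Appendix~\ref{app:original}, on which nothing else depends, shows that the same count also proves them for the original strategy.

\heading{Efficiency and Extensions}

Like the original, our strategy calls an arbitrary expander decomposition algorithm once per iteration. Its remaining work is $n^{1+O(\eps)}$. If polynomial time is acceptable, no decomposition is needed, and the hop-length is $O(1/\eps^2)$ where the existence corollary of~\cite{HHG} states $O(1/\eps^3)$.\footnote{The informal summary in~\cite{HHG} suggests hop-length $O(1/\eps)$, and later papers quote this bound, also for node-weighted games. The formal theorem and corollary of~\cite{HHG} assert neither this bound nor the weighted version, and we do not claim them.}

\heading{Related Work and Sources of Ideas}

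We keep the outline of~\cite{HHG}: remove a few edges, cluster the rest, and finish by attaching all vertices to a large cluster. Following a walk through the successive matchings goes back to~\cite{KRV,KKOV}.

The closest relative of our count is the counting/dispersion argument by which Bodwin, Haeupler, Hershkowitz and Tan~\cite{BHHT} bound the density of parallel-greedy graphs. See also~\cite{BHP}, and the independent proof of Popova and Tzalik~\cite{PT}. In those graphs, as in Chuzhoy's distanced matching game~\cite{Chu}, every matching joins vertices that are far apart. Our matchings need not do so, and we bound the number of batches.

Lemma~\ref{lem:partition} is a version of the ball growing of Awerbuch and Peleg~\cite{AP}. Partitions in which small balls meet few clusters were studied by Jia, Lin, Noubir, Rajaraman and Sundaram~\cite{JLNRS}. Section~\ref{sec:greedy} combines standard greedy path packing, called path peeling in~\cite{Chu}, with the random intermediate vertex of Valiant and Brebner~\cite{VB}. We prove everything we use from these sources.

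\section{Preliminaries}

Graphs are undirected multi-graphs on a set $V$ of $n$ vertices, with unit lengths and capacities. We write $\ball_G(v,R)$ for the set of vertices within distance $R$ of $v$, and $\diam_G(S)$ for the largest distance in $G$ between two vertices of $S$. Deleting an edge set $C$ from $G$ gives $G-C$. Logarithms are natural.

\subsection{Hop-Constrained Expanders and Expander Decompositions}

\heading{Demands and Routing}

A \emph{unit-demand} is a function $D:V\times V\to\mathbb R_{\ge0}$ whose row and column sums are at most $1$. It is \emph{on $S$} if it is supported on $S\times S$, and \emph{$h$-hop} if it is supported on pairs at distance at most $h$. A graph \emph{routes $D$ along $t$-hop paths with congestion $\eta$} if each amount $D(u,v)$ can be split among $(u,v)$-paths of at most $t$ edges so that no edge carries more than $\eta$ in total. We may use walks, since shortening them to paths only helps.

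\heading{Hop-Constrained Expanders}

As in~\cite{HHG}, we use $(h,s)$-hop $\phi$-expanders only through their flow characterization. It translates the hypothesis and the conclusion of the main theorem into statements about routing, and it is the only outside result in our proof.

\begin{theorem}[{\cite[Lemma~3.16]{HRG}, in the form used in~\cite{HHG}}]\label{thm:flow}
Let $h,s\ge1$ and $0<\phi<1$.
\begin{enumerate}
\item An $(h,s)$-hop $\phi$-expander for unit-demands routes every $h$-hop unit-demand along $hs$-hop paths with congestion $O(\log(n)/\phi)$.
\item A graph that routes every $h$-hop unit-demand along $(hs/2)$-hop paths with congestion $1/(2\phi)$ is an $(h,s)$-hop $\phi$-expander for unit-demands.
\end{enumerate}
\end{theorem}

For such $h,s,\phi$ and $\kappa>0$, an \emph{$(h,s)$-hop $(\phi,\kappa)$-expander decomposition} of $G$ is a set $C$ of at most $hs\kappa\phi n$ edges whose deletion leaves an $(h,s)$-hop $\phi$-expander for unit-demands.

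\subsection{Sparse Partitions}

\begin{lemma}[Sparse Partition]\label{lem:partition}
Let $H$ be a graph of maximum degree $\Delta$, and let $R,b,q$ be positive integers with $q^b\ge n$. In time $O(qn(\Delta+1))$ one can partition $V$ into clusters $S$ with $\diam_H(S)\le4bR$ such that, for all but $n/q$ vertices $z$, $\ball_H(z,R)$ meets at most $q^2$ clusters.
\end{lemma}

\begin{proof}
We maintain a set $Z$, initially $V$, that contains $\ball_H(u,R)$ for every unclustered vertex $u$. Thus every path of at most $R$ edges from an unclustered vertex lies in the induced graph $H[Z]$.

While $Z\neq\emptyset$, pick $v\in Z$ and let $A_j=\ball_{H[Z]}(v,jR)$. Since $|A_0|=1$ and $|A_{2b}|\le q^b$, there is a least $j\in\{0,\dots,b-1\}$ with
\[
|A_{2j+2}|\le q\,|A_{2j}|.
\]
Make the unclustered vertices of $A_{2j+1}$, if there are any, a new cluster, and delete $A_{2j}$ from $Z$. The cluster has diameter at most $4bR$. The invariant persists, because an unclustered vertex within distance $R$ of $A_{2j}$ lay in $A_{2j+1}$ and is now clustered. In particular, all vertices are clustered once $Z$ is empty.

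If $\ball_H(z,R)$ meets the new cluster, then $z\in A_{2j+2}$, so there are at most $q|A_{2j}|$ such $z$. The deleted sets $A_{2j}$ are disjoint. Hence a ball meets at most $q$ clusters on average over $z$, and at most $n/q$ balls meet more than $q^2$. The same charging bounds the time, as each breadth-first search visits only $A_{2j+2}$.
\end{proof}

\section{Counting Trips through Partitions}

Let $\mathcal P_1,\dots,\mathcal P_b$ be partitions of $V$, where $b\ge1$. A \emph{trip} is a sequence $(v_0,\dots,v_b)$ of vertices, not necessarily distinct, in which $v_{i-1}$ and $v_i$ lie in the same part of $\mathcal P_i$ for every $i$. It \emph{avoids} a set $X$ if no $v_i$ lies in $X$.

\begin{lemma}[Many Trips]\label{lem:trips}
Let $X\subseteq V$ with $|X|\le\frac n{4b}$. Suppose that in each $\mathcal P_i$, every vertex outside $X$ lies in a part of size at least $k$. Then at least $nk^b/2$ trips avoid $X$.
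\end{lemma}

\begin{proof}
Draw $v_0$ uniformly from $V$, and draw $v_i$ uniformly from the part of $\mathcal P_i$ containing $v_{i-1}$. By induction every $v_i$ is uniform on $V$, so the trip meets $X$ with probability at most $\frac{b+1}{4b}\le\frac12$. Each particular trip avoiding $X$ is drawn with probability at most $1/(nk^b)$.
\end{proof}

\section{The Cut-Matching Game for Constant-Hop Expanders}

We play the game of~\cite{HHG}. The graph $G$ starts without edges. In each \emph{iteration} the cut player presents a batch of \emph{cuts}, each a pair of disjoint vertex sets of equal size. The matching player answers every cut with an arbitrary perfect matching between its two sides, and all these edges are added to $G$.

\subsection{Warm-up}

Suppose that we only want small diameter. Split $V$ into $k$ equal blocks and have each of the others matched to the first. The new edges form disjoint stars with one vertex in every block. If a ball meets only $\mu$ blocks, it contains at most $\mu$ vertices of each star. After the new edges are added and its radius is increased by two, it contains every star that it met. So it grows by a factor of at least $k/\mu$.

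A sparse partition with small clusters provides blocks with $k/\mu\ge n^\eps$ for most balls, and a ball can grow by this factor only $1/\eps$ times. A large cluster must therefore appear soon. Taking the first block inside it brings all vertices close together.

To control congestion, we compute the clusters after removing a few edges, chosen so that large clusters can route. Some stars are then damaged, and we use Lemma~\ref{lem:trips} in place of a single growing ball.

\subsection{The General Cut-Strategy}

Let $\eps\ge\frac{\log\log n}{\log n}$ be sufficiently small. We may assume $n\ge16$, since $n\le2$ is trivial and no small $\eps$ is admissible for $3\le n<16$. Set
\[
b=\lceil1/\eps\rceil+1,\qquad q=\max\{\lceil n^\eps\rceil,\,12b^2\},\qquad k=2q^3,\qquad m=\lfloor n/k\rfloor .
\]
Since $1/\eps\le\log n\le n^\eps$, constants and fixed powers of $1/\eps$ and $\log n$ are all $n^{O(\eps)}$. In particular $k=n^{O(\eps)}$, so $m\ge1$ for small $\eps$. The inequalities we need are
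\begin{equation}\label{eq:params}
q^b>2n,\qquad \frac{3bn}{q}\le\frac{n}{4b},\qquad km\le n\le2km .
\end{equation}

\begin{definition}[Routing Cut]
A \emph{$(\tau,\gamma)$-routing cut} of $G$ is a set $C$ of at most $n/q$ edges with the following property. Whenever $|S|\ge m$ and $\diam_{G-C}(S)\le8b^2$, the graph $G$ routes every unit-demand on $S$ along $\tau$-hop paths with congestion $\gamma$.
\end{definition}

\begin{algorithm}[ht]
\caption{Cut-Strategy}\label{alg:main}
\begin{algorithmic}[1]
\State $G\gets(V,\emptyset)$
\Repeat
  \State $C\gets$ a routing cut of $G$
  \State partition $G-C$ into clusters using Lemma~\ref{lem:partition} with $R=2b$
  \State list the vertices cluster by cluster, starting with a largest cluster
  \State chop the list into blocks $B_1,B_2,\dots$ of $m$ consecutive vertices (the last may be shorter)
  \State for all $j\ge2$, present the cut between $B_j$ and the first $|B_j|$ vertices of $B_1$
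  \State add the returned matchings to $G$
\Until{the largest cluster of this iteration has at least $m$ vertices}
\end{algorithmic}
\end{algorithm}

The strategy is Algorithm~\ref{alg:main}. By~\eqref{eq:params} there are at most $2k$ blocks, and at least $k$ of them have size $m$. So the edges added in one iteration form disjoint \emph{stars} that cover $V$ and have their centers in $B_1$. Each star has between $k$ and $2k$ vertices, at most one from each block. We call the last iteration the final phase, and the earlier ones the main phase.

\begin{theorem}[Main Result]\label{thm:main}
Let $\eps\ge\frac{\log\log n}{\log n}$ be sufficiently small. Suppose we have an algorithm for $(h,s)$-hop $(\phi,\kappa)$-expander decompositions, where $8b^2\le h=O(1/\eps^3)$, the slacks $s$ and $\kappa$ are arbitrary, and $\phi\le n^{O(\eps)}/(s\kappa)$. Then Algorithm~\ref{alg:main} can be run with one decomposition per iteration and $n^{1+O(\eps)}$ further deterministic time.

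Against every matching player it stops within $b=O(1/\eps)$ iterations and presents at most $r$ cuts. The final graph is a $(t,2)$-hop $\frac1{2\eta}$-expander for unit-demands, has diameter at most $t$ and maximum degree at most $\Delta$, and routes every unit-demand along $t$-hop paths with congestion $\eta$. Here
\begin{itemize}
\item $r=n^{O(\eps)}$, \hfill{\small(cuts)}
\item $t=hs+2=O(s/\eps^3)$, \hfill{\small(hop-length and diameter)}
\item $\eta=n^{O(\eps)}/\phi$, \hfill{\small(congestion)}
\item $\Delta=n^{O(\eps)}$. \hfill{\small(degree)}
\end{itemize}
\end{theorem}

\begin{theorem}[Existence of a Cut-Strategy]\label{thm:existence}
For the same range of $\eps$, Algorithm~\ref{alg:main} can be run in deterministic polynomial time without any decomposition algorithm. The guarantees of Theorem~\ref{thm:main} on the game and the final graph then hold with $t=O(1/\eps^2)$ and $\eta=n^{O(\eps)}$.
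\end{theorem}

\section{Proofs and Analysis}

Section~\ref{sec:mainphase} bounds the number of iterations, and Section~\ref{sec:finalphase} analyzes the last one. The two theorems then differ only in how the routing cuts are found.

\subsection{Main Phase}\label{sec:mainphase}

\begin{lemma}[Few Iterations]\label{lem:iterations}
Algorithm~\ref{alg:main} stops within $b$ iterations.
\end{lemma}

\begin{proof}
Suppose not. Then all clusters in iterations $1,\dots,b$ have fewer than $m$ vertices. Let $G_i$ be the graph at the start of iteration $i$, let $C_i$ be its routing cut, and let $\mathcal P_i$ be the partition of $V$ into the stars added in that iteration. Let $X$ be the set of vertices $z$ such that, for some $i\le b$,
\begin{enumerate}
\item[(a)] $z$ is an endpoint of an edge of $C_i$, or
\item[(b)] $\ball_{G_i-C_i}(z,2b)$ meets more than $q^2$ clusters of iteration $i$.
\end{enumerate}
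Then $|X|\le b(2n/q+n/q)\le\frac n{4b}$. By Lemma~\ref{lem:trips}, at least $nk^b/2$ trips avoid $X$.

We now count these trips backward. Let $(v_0,\dots,v_b)$ be one of them. The vertices $v_{j-1}$ and $v_j$ are joined by at most two star edges of iteration $j$, each incident to $v_{j-1}$ or $v_j$. By~(a), these edges lie in none of $C_1,\dots,C_b$. Since $G_i$ contains the stars of all iterations $j<i$,
\[
v_{i-1}\in\ball_{G_i-C_i}(v_0,2b)\qquad\text{for }i=1,\dots,b.
\]
By~(b), this ball meets at most $q^2$ clusters of iteration $i$. A cluster occupies fewer than $m$ consecutive positions of the list, so it meets at most two blocks. The ball therefore meets at most $2q^2$ blocks, and so contains at most $2q^2$ vertices of any star in $\mathcal P_i$.

Thus $v_0$ and $v_i$ leave at most $2q^2$ candidates for $v_{i-1}$. Choosing first $v_0$ and $v_b$, and then $v_{b-1},v_{b-2},\dots$, we obtain
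\[
\frac{nk^b}{2}\;\le\;\#\{\text{trips avoiding }X\}\;\le\;n^2(2q^2)^b .
\]
As $k=2q^3$, this says $q^b\le2n$, contradicting~\eqref{eq:params}.
\end{proof}

\begin{remark}[Partial matchings]
Lemma~\ref{lem:iterations} remains true if the matching player may omit $n/q$ edges per iteration, provided $12b^2$ is replaced by $20b^2$ in the definition of $q$. Complete the matchings arbitrarily to define $\mathcal P_i$, and add the endpoints of the missing edges to $X$. Then $|X|\le5bn/q\le\frac n{4b}$, and trips avoiding $X$ use no missing edge.
\end{remark}

\subsection{Final Phase}\label{sec:finalphase}

\begin{lemma}[Attaching]\label{lem:attach}
Suppose $G$ routes every unit-demand on $S$ along $\tau$-hop paths with congestion $\gamma$. Join each vertex outside $S$ to a vertex of $S$ by a new edge, so that each vertex of $S$ receives fewer than $d$ new edges. Put $t=\tau+2$ and $\eta=d\gamma+2$. Then the new graph routes every unit-demand along $t$-hop paths with congestion $\eta$, has diameter at most $t$, and is a $(t,2)$-hop $\frac1{2\eta}$-expander for unit-demands.
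\end{lemma}

\begin{proof}
Let $\pi(v)$ be the new neighbor of $v\notin S$, and let $\pi(v)=v$ for $v\in S$. Given a unit-demand $D$, send $D(u,v)$ from $u$ to $\pi(u)$, on to $\pi(v)$, and then to $v$. Each new edge carries at most $2$. Every vertex of $S$ has at most $d$ preimages, so the middle legs form $d$ times a unit-demand on $S$. Hence $G$ routes them along $\tau$-hop paths with congestion $d\gamma$. Routing a single pair bounds the diameter, and Theorem~\ref{thm:flow}(2) gives the expansion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\paragraph{Iterations, Cuts and Degree.}
By Lemma~\ref{lem:iterations} there are at most $b$ iterations, hence at most $r=2kb=n^{O(\eps)}$ cuts. Each cut adds one matching, so $\Delta\le r$.

\paragraph{Hop-Length and Congestion.}
Suppose the algorithm uses $(\tau,\gamma)$-routing cuts. In the last iteration $B_1$ lies inside one cluster, so $|B_1|=m$ and $\diam_{G-C}(B_1)\le4bR=8b^2$. Lemma~\ref{lem:attach} with $S=B_1$ and $d=2k$ gives all claims on routing, diameter and expansion, with
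\begin{equation}\label{eq:final}
t=\tau+2\qquad\text{and}\qquad\eta=2k\gamma+2 .
\end{equation}

\paragraph{Obtaining a Routing Cut.}
Let $\lambda=\lceil qhs\kappa\phi\rceil=n^{O(\eps)}$. Form $G'$ by replacing each edge of $G$ with $\lambda$ parallel copies, and compute an expander decomposition $C'$ of $G'$. Let $C$ consist of the edges of $G$ all of whose copies lie in $C'$. (For $\phi\le1/(qhs\kappa)$ this is just a decomposition of $G$.) Then $|C|\le hs\kappa\phi n/\lambda\le n/q$.

The graphs $G-C$ and $G'-C'$ have the same distances. If $\diam_{G-C}(S)\le8b^2\le h$, then every unit-demand on $S$ is $h$-hop in $G'-C'$, and Theorem~\ref{thm:flow}(1) routes it there. Merging the copies multiplies the congestion by at most $\lambda$. So $C$ is a routing cut with $\tau=hs$ and $\gamma=O(\lambda\log(n)/\phi)$, and~\eqref{eq:final} gives $t=hs+2$ and $\eta=n^{O(\eps)}/\phi$.

All graphs involved have degree $n^{O(\eps)}$, so the time bound follows from Lemma~\ref{lem:partition}. \qed

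\subsection{Proof of Theorem~\ref{thm:existence}}\label{sec:greedy}

Only the routing cut changes. Let $L=8b^2qn$, and call an edge \emph{full} once $L$ chosen paths use it. Go through the ordered pairs $(u,v)\in V\times V$. For each pair choose a $(u,v)$-path $P_{uv}$ with at most $8b^2$ edges, none of them full, if such a path exists. Let $C$ be the set of edges that are full at the end. Then $|C|\le8b^2n^2/L=n/q$.

Let $|S|\ge m$ and $\diam_{G-C}(S)\le8b^2$. Edges outside $C$ were never full, so every pair in $S\times S$ received a path. Given a unit-demand $D$ on $S$, send $D(u,v)/|S|$ along $P_{uw}$ followed by $P_{wv}$, for all $u,v,w\in S$. Each chosen path carries at most $1/|S|$ as a first half and at most $1/|S|$ as a second half. Each edge lies on at most $L$ chosen paths, so the congestion is at most $2L/m\le32b^2qk$.

Thus $C$ is a $(16b^2,\,32b^2qk)$-routing cut, found by $n^2$ breadth-first searches. By~\eqref{eq:final} we get $t=16b^2+2=O(1/\eps^2)$ and $\eta=n^{O(\eps)}$. \qed

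\appendix

\section{The Original Cut-Strategy}\label{app:original}

This section applies our count to Algorithm~1 of~\cite{HHG}. That algorithm has free parameters $h_{\mathrm{sep}}$, $c$, $k'$ and a number of blocks, which we call $K$.

In iteration $i$ it computes an expander decomposition $C_i$ of the current graph $G_i$. A neighborhood-cover subroutine then covers $V$ by at most $w$ clusterings. In $G_i-C_i$, every cluster has diameter at most $h$, and clusters of the same clustering are at distance at least $h_{\mathrm{sep}}$. We take $h_{\mathrm{sep}}=4b$, for which the subroutine provides $h=O(1/\eps^3)$ and $w=n^{O(\eps)}$ \cite[Section~2.2]{HHG}.

If a cluster $S$ has at least $n/k'$ vertices, the algorithm matches $V\setminus S$ into $S$ using at most $k'$ cuts and stops. Otherwise, let $a=cn/w$. Each clustering is split, keeping clusters intact, into pieces with between $a$ and $a+n/k'$ vertices, and a remainder of fewer than $a$ vertices is dropped. The clusters of a piece are packed into a \emph{group} of $K$ blocks, each trimmed to $\lceil a/K-n/k'\rceil$ vertices. Distinct blocks of a group are thus at distance at least $4b$ in $G_i-C_i$. All pairs of blocks within a group are presented as cuts.

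\begin{proposition}
Let $\phi\le n^{O(\eps)}/(s\kappa)$, and choose
\[
c=\frac1{3q},\qquad K=\big\lceil\max\{wq^2,\;2qb\,hs\kappa\phi\}\big\rceil,\qquad k'=\frac{w^2K}{c^2}.
\]
Then this strategy stops within $b$ iterations, and its number of cuts and its final graph satisfy the guarantees of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Suppose iterations $1,\dots,b$ all present groups. Let $C=C_1\cup\dots\cup C_b$, so that $|C|\le Kn/(2q)$. For each iteration $i$ we define a partition $\mathcal P_i$ and put three sets of at most $n/q$ vertices into a set $X$.
\begin{enumerate}
\item There are at most $wn/a=w^2/c$ pieces, and each loses at most $(K+1)n/k'$ vertices when it becomes a group. So at most $wa+2cn=n/q$ vertices lie in no block. Make them singleton parts and put them into $X$.
\item Number the blocks of each group, and keep one matching per pair of blocks. For each index $j$, the matchings at the $j$-th blocks form at most $wn/K$ stars of $K$ vertices. Each edge serves two indices, so for some $j$ at most $2|C|/K\le n/q$ of the star edges lie in $C$. Fix this $j$ and put the leaves of these edges into $X$.
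\item Assign each vertex that lies in a block to one star containing it. The vertices assigned to the same star form a part of $\mathcal P_i$. Those parts that have size less than $q$ contain at most $q\cdot wn/K\le n/q$ vertices in total. Put these into $X$.
\end{enumerate}
By~\eqref{eq:params} and Lemma~\ref{lem:trips}, at least $nq^b/2$ trips avoid $X$. In such a trip consecutive vertices are joined by at most two star edges outside $C$, so $v_{i-1}$ is at distance less than $2b$ from $v_0$ in $G_i-C_i$. Distinct vertices of a part of $\mathcal P_i$ are at distance at least $4b$ in that graph, so $v_0$ and $v_i$ determine $v_{i-1}$. Hence there are at most $n^2$ such trips, contradicting $q^b>2n$.

Since $K,k'=n^{O(\eps)}$, we get $\Delta\le r\le b(w^2/c)K^2+k'=n^{O(\eps)}$. Theorem~\ref{thm:flow}(1) routes the unit-demands on the final cluster $S$. Lemma~\ref{lem:attach} with $d=k'+1$ then gives the remaining claims, with $t=hs+2$ and $\eta=O(k'\log(n)/\phi)=n^{O(\eps)}/\phi$.
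\end{proof}

\section{Overview of Parameters}

The table lists the parameters of Algorithm~\ref{alg:main} and the purpose of each choice.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Parameter & Description & Purpose\\
\hline\hline
$b=\lceil1/\eps\rceil+1$ & bound on the iterations & $q^b>2n$\\
$q=\max\{\lceil n^\eps\rceil,12b^2\}$ & gain per iteration & $|X|\le n/(4b)$\\
$k=2q^3$ & lower bound on star size & $q$ times the $2q^2$ backward choices\\
$m=\lfloor n/k\rfloor$ & block size & between $k$ and $2k$ blocks\\
$R=2b$ & ball radius & covers a whole trip\\
$4bR=8b^2$ & cluster diameter & given by Lemma~\ref{lem:partition}\\
\hline
\end{tabular}
\end{center}

\end{document}
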